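\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}

\begin{document}

\title{Polynomial first class description of the real sector of self-dual
gravity with nonminimally coupled scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real sector of self-dual gravity, nonminimally coupled to any number of
scalar fields with polynomial couplings, is described by real canonical
variables subject only to polynomial first class constraints. The reality
condition on the connection becomes an Abelian set of quadratic constraints.
The Gauss and diffeomorphism constraints are also quadratic, and the scalar
constraint keeps the degree and the density weight of the complex theory. The
constraint algebra is computed without inverting the triad, and its structure
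functions are polynomial. For invertible triads, reduction by the new
constraints gives exactly the real sector previously obtained with Dirac
brackets. In pure gravity the scalar constraint has degree four, whereas real
Ashtekar--Barbero variables require degree ten. Degree four is shown to be the
lowest that can be reached by adding finitely many tensor fields determined by
the triad.
\end{abstract}

\maketitle

\section{Introduction}

The canonical quantization of General Relativity (GR) is largely the problem of
representing its constraints, and their form depends strongly on the choice of
variables. In the self-dual variables of Ashtekar \cite{Ash} they are
polynomials of degree at most four. (Each canonical variable, differentiated or
not, will count as having degree one.) The resulting theory is complex, and
Lorentzian GR is the sector selected by reality conditions. The question
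addressed here is whether the simplicity of the constraints can survive this
selection.

Morales-T\'ecotl, Urrutia and Vergara \cite{MUV} treated the reality conditions
as second class constraints. Montesinos and the same authors \cite{MMUV}
extended the method to a nonminimally coupled scalar field. They found
polynomial constraints for the complex theory and three real degrees of freedom
per point. Two problems were left open. First, polynomiality is lost once the
reality conditions are imposed. Second, the conversion to first class
constraints \cite{BT}, which avoids Dirac brackets, was achieved only for pure
gravity, and even there the result is not polynomial.

Other real formulations each give up part of the simplicity. The second class
constraints of the Palatini action can be removed by gauge unfixing, but this
brings the inverse vielbein into the scalar constraint \cite{BTT}. Denominators
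can be cleared with powers of a determinant, which raises the degree and the
density weight. This applies to geometrodynamical variables \cite{Tate} and to
the real Ashtekar--Barbero connection \cite{Bar95}, and it is the device used
in recent work on Fock quantization \cite{Thi}. Katanaev \cite{Kat} obtained
polynomial constraints by making the determinant of the metric a separate
variable, with second class constraints. Barbero's formulation with two real
connections \cite{Bar94} has a scalar constraint of weight two and degree six,
but its basic Poisson brackets contain an inverse determinant.

The closest antecedent of our construction is the work of Ashtekar, Henderson
and Sloan \cite{AHS}. They contracted the spin connection and the extrinsic
curvature with the densitized triad, and observed that the constraints become
quadratic in the contracted fields, whose Poisson brackets are linear. Those
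fields are not canonical coordinates, and the contracted spin connection is a
non-polynomial function on their phase space. We borrow their observation. We
also borrow from the orthonormal frame formalism \cite{frame} the use of
commutation functions as variables subject to Jacobi identities.

Our result solves both problems of Ref.~\cite{MMUV}. {\it For $r$ nonminimally
coupled scalar fields with polynomial couplings, the real sector is described
by $18+r$ real canonical pairs subject to polynomial first class constraints,
with polynomial structure functions. All the constraints are quadratic except
the scalar one, which has the degree and the density weight of its complex
counterpart.} As far as we know, this is new even for pure gravity. In that
case the degree is four, and we prove that it is optimal in a class of
formulations that allows any finite number of auxiliary tensor fields.

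There are five steps: (i) the nine commutation functions of the densitized
triad are made independent configuration variables, and their defining relation
becomes a constraint; (ii) the extrinsic curvature is replaced by the generator
of local $GL(3)$ changes of the triad, which act linearly on the enlarged
configuration space and preserve that constraint; (iii) the self-dual
connection is obtained from this generator by a constant imaginary shift of the
momenta, and is inserted in Ashtekar's constraints; (iv) the constraint algebra
is computed without inverting the triad; (v) the system is reduced and compared
with the real sector of Ref.~\cite{MMUV}.

Section II carries out steps (i)--(iv) for pure gravity, and section III adds
the scalar fields. Step (v) is the subject of section IV. The lower bounds on
the degree are proved in section V, and section VI discusses the scope of the
results. As for notation, space is a closed oriented three-manifold $\Sigma$,
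all fields are smooth and $8\pi G=1$. The indices $a,b$ are spatial, while
$i,j,\dots$ are internal and are summed when repeated. Tildes on densities are
omitted. We fix a volume form and use coordinates in which it is $d^3x$, so
that densities can be handled as functions and vector fields. This is only
bookkeeping, since all diffeomorphisms will be gauge transformations. A vector
field acts on a function as $E_i\varphi=E_i(\varphi)=E^a_i\partial_a\varphi$,
and $\int$ stands for $\int_\Sigma d^3x$.

\section{Pure gravity}

The variables of the complex theory are the densitized triad $E^a_i$ and the
self-dual connection $A_{ai}$, with curvature
$F_{abi}=\partial_aA_{bi}-\partial_bA_{ai}+\epsilon_{ijk}A_{aj}A_{bk}$. The
symplectic potential is $-\ii\int E^a_i\delta A_{ai}$. The Gauss,
diffeomorphism and scalar constraints are, respectively \cite{Ash},
\begin{equation}
\ii\left(\partial_aE^a_i+\epsilon_{ijk}A_{aj}E^a_k\right),\qquad
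-\ii\int E^a_i\,{\cal L}_\zeta A_{ai},\qquad
\tfrac12\epsilon_{ijk}E^a_iE^b_jF_{abk},
\label{complex}
\end{equation}
where $\zeta$ is a vector field. The real sector is
\begin{equation}
A_{ai}=\Gamma_{ai}(E)-\ii P_{ai},\qquad E^a_i,\ P_{ai}\ \text{real},\qquad
\det E>0 .
\label{real}
\end{equation}
The spin connection $\Gamma_{ai}(E)$ contains the inverse triad, and this is
where polynomiality is lost.

For step (i), consider the real phase space with non-vanishing brackets
\begin{equation}
\{E^a_i(x),p_{bj}(y)\}=\delta^a_b\delta_{ij}\delta^3(x,y),\qquad
\{c_{ij}(x),\rho_{kl}(y)\}=\delta_{ik}\delta_{jl}\delta^3(x,y).
\label{pb}
\end{equation}
The matrices $c$ and $\rho$ have no symmetry, and $E$ is {\it not} assumed to
be invertible. We write
\begin{equation}
c_{lk}=n_{lk}+\epsilon_{lik}v_i,\qquad n_{lk}=n_{kl},\qquad
d_i:=\partial_aE^a_i ,
\end{equation}
so that integration by parts reads
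$\int\psi\,E_i\varphi=-\int\varphi\,(E_i+d_i)\psi$. The {\it reality
constraints} are
\begin{equation}
T_l:=\tfrac12\epsilon_{lij}[E_i,E_j]-c_{lk}E_k,\qquad
J_k:=E_lc_{lk}-2v_lc_{lk},
\label{TJ}
\end{equation}
where $[\ ,\ ]$ is the commutator of vector fields. Their name will be
justified in section IV. They are quadratic, and they Poisson commute because
they contain no momenta. Since $\epsilon_{lmk}c_{lm}=-2v_k$, the Jacobi
identity $[E_l,T_l+c_{lk}E_k]=0$ gives
\begin{equation}
J_kE_k=2v_lT_l-[E_l,T_l].
\label{JT}
\end{equation}
Thus $J_k=0$ follows from $T_l=0$ wherever the triad is invertible. We include
$J_k$ so that the algebra closes without division by $\det E$.

Step (ii) requires an action of $GL(3)$ on $(E,c)$. Let $\bb_i$ be the standard
basis of $\mathbb R^3$. For $\mathbb R^3$-valued functions $u=u_i\bb_i$ and
$w=w_i\bb_i$, set $E_u:=u_iE_i$ and
\begin{equation}
\lb u,w\rb:=\left(\epsilon_{ijl}u_iw_jc_{lk}+E_uw_k-E_wu_k\right)\bb_k .
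\end{equation}
This bracket is antisymmetric and obeys the Leibniz rule
$\lb u,\varphi w\rb=\varphi\lb u,w\rb+(E_u\varphi)w$. Moreover,
\begin{equation}
T_{u,w}:=[E_u,E_w]-E_{\lb u,w\rb}=\epsilon_{ijl}u_iw_jT_l .
\label{Tuw}
\end{equation}
Let ${\cal J}(u,u',u'')$ be the cyclic sum of $\lb u,\lb u',u''\rb\rb$. It is
totally antisymmetric, and ${\cal J}(\bb_1,\bb_2,\bb_3)=J_k\bb_k$. The Leibniz
rule gives
${\cal J}(\varphi u,u',u'')=\varphi{\cal J}(u,u',u'')+T_{u',u''}(\varphi)\,u$,
and hence
\begin{equation}
{\cal J}(u,\bb_i,\bb_j)=\epsilon_{ijl}\left(u_lJ_k+T_l(u_k)\right)\bb_k .
\label{Jac}
\end{equation}
In geometric terms, $T_l=J_k=0$ says that $(E,c)$ defines a Lie algebroid
\cite{Mac}.

Now keep the bracket and the map $u\mapsto E_u$ fixed, pass to a new basis
$g_{ij}(x)\bb_j$, and read off the new $E$ and $c$. This defines an action of
the local group $GL(3)$, which is {\it linear} in $(E,c)$. For $g=1+\Lambda$,
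to first order in $\Lambda$,
\begin{align}
\delta_\Lambda E_i&=\Lambda_{ij}E_j,\nonumber\\
\delta_\Lambda c_{lk}&=(\tr\Lambda)c_{lk}-\Lambda_{ml}c_{mk}-c_{lm}\Lambda_{mk}
+\epsilon_{lij}E_i\Lambda_{jk}.
\label{gl}
\end{align}
Evaluating (\ref{Tuw}) and (\ref{Jac}) on the new basis yields
\begin{align}
\delta_\Lambda T_l&=(\tr\Lambda)T_l-\Lambda_{ml}T_m,\nonumber\\
\delta_\Lambda J_k&=(\tr\Lambda)J_k-\Lambda_{mk}J_m+T_l(\Lambda_{lk}).
\label{glTJ}
\end{align}

Diffeomorphisms must act on $E$ as on a density of weight one. For a vector
field $\zeta$ with divergence $\sigma=\partial_a\zeta^a$, we therefore combine
ordinary Lie transport with (\ref{gl}) for $\Lambda_{ij}=\sigma\delta_{ij}$:
\begin{equation}
\delta_\zeta E_i=[\zeta,E_i]+\sigma E_i,\qquad
\delta_\zeta c_{lk}=\zeta(c_{lk})+\sigma c_{lk}+\epsilon_{lik}E_i\sigma .
\label{diff}
\end{equation}
This represents the algebra of vector fields, because the divergence of
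$[\zeta,\zeta']$ is $\zeta(\sigma')-\zeta'(\sigma)$. From (\ref{glTJ}),
\begin{equation}
\delta_\zeta T_l=[\zeta,T_l]+2\sigma T_l,\qquad
\delta_\zeta J_k=\zeta(J_k)+2\sigma J_k+T_k(\sigma).
\label{diffTJ}
\end{equation}

The canonical generators of (\ref{gl}) and (\ref{diff}) are the quadratic
functionals
\begin{align}
K(\Lambda)&:=\int\left(p_{ai}\,\delta_\Lambda E^a_i
+\rho_{lk}\,\delta_\Lambda c_{lk}\right)=\int\Lambda_{ij}K_{ji},\nonumber\\
D_0(\zeta)&:=\int\left(p_{ai}\,\delta_\zeta E^a_i
+\rho_{lk}\,\delta_\zeta c_{lk}\right),
\label{gen}
\end{align}
where
\begin{equation}
K_{ij}=E^a_ip_{aj}+\delta_{ij}\rho_{kl}c_{kl}-\rho_{ik}c_{jk}-\rho_{ki}c_{kj}
-\epsilon_{jkl}\,\partial_a(\rho_{ki}E^a_l).
\label{K}
\end{equation}
Being linear in the momenta, they reproduce the commutators of the
transformations they generate:
\begin{align}
\{K(\Lambda),K(\Lambda')\}&=K([\Lambda,\Lambda']),\nonumber\\
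\{K(\Lambda),D_0(\zeta)\}&=-K(\zeta(\Lambda)),\nonumber\\
\{D_0(\zeta),D_0(\zeta')\}&=D_0([\zeta,\zeta']).
\label{kin}
\end{align}
We shall use the abbreviations
\begin{equation}
G_k:=\epsilon_{ijk}K_{ji},\qquad k_{ij}:=K_{(ij)},\qquad
\Pi_{ij}:=k_{ij}-\delta_{ij}\tr k .
\end{equation}
The Gauss constraint $G(\lambda):=\int\lambda_kG_k$ equals $K(\Lambda)$ for
$\Lambda_{ij}=\epsilon_{ijk}\lambda_k$.

As for step (iii), the value of (\ref{K}) at $p=0$,
$\rho_{ij}=\frac12\delta_{ij}$ is
\begin{equation}
\gamma_{ij}:=-n_{ij}+\tfrac12\delta_{ij}\tr n+\tfrac12\epsilon_{ijk}d_k .
\label{gamma}
\end{equation}
We define
\begin{equation}
{\cal A}_{ij}:=\gamma_{ij}-\ii K_{ij}
=-\ii K_{ij}\big|_{\rho_{kl}\to\rho_{kl}+\frac{\ii}{2}\delta_{kl}} .
\label{A}
\end{equation}
It will be shown in section IV that ${\cal A}_{ij}$ reduces to $E^a_iA_{aj}$.
If one substitutes $E^a_iA_{aj}\to{\cal A}_{ij}$ and
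$[E_i,E_j]\to\epsilon_{ijl}c_{lk}E_k$ in (\ref{complex}), the Gauss constraint
becomes $\ii(d_i+\epsilon_{ijk}{\cal A}_{kj})=G_i$. The scalar constraint
becomes
\begin{equation}
{\cal S}:=\epsilon_{ijk}E_i{\cal A}_{jk}-c_{kl}{\cal A}_{lk}
+\tfrac12(\tr{\cal A})^2-\tfrac12{\cal A}_{ij}{\cal A}_{ji}.
\end{equation}
To expand it, note that (\ref{gamma}) implies
\begin{gather*}
\epsilon_{ijk}\gamma_{jk}=d_i,\qquad \tr\gamma=\tfrac12\tr n,\qquad
c_{kl}+\gamma_{kl}-\delta_{kl}\tr\gamma
=\epsilon_{kli}\left(\tfrac12d_i-v_i\right),\\
c_{kl}\gamma_{lk}=\tfrac12(\tr n)^2-n_{ij}n_{ij}+v_id_i,\qquad
\gamma_{ij}\gamma_{ji}=n_{ij}n_{ij}-\tfrac14(\tr n)^2-\tfrac12d_id_i .
\end{gather*}
Together with $K_{ij}K_{ji}=k_{ij}k_{ij}-\frac12G_iG_i$, these give the
identity
\begin{equation}
{\cal S}=C_0-\tfrac14G_iG_i+\ii\left(E_i+\tfrac12d_i-v_i\right)G_i ,
\label{SC}
\end{equation}
where
\begin{align}
C_0&:=\tfrac12\left(k_{ij}k_{ij}-(\tr k)^2-{\cal R}\right),\nonumber\\
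{\cal R}&:=-2E_id_i+2v_id_i-\tfrac12d_id_i-n_{ij}n_{ij}+\tfrac12(\tr n)^2 .
\label{C0}
\end{align}
Hence, modulo the Gauss constraint, Ashtekar's scalar constraint is the
{\it real quartic} polynomial $C_0$. The full set of constraints is
$\{T,J,G,D_0,C_0\}$.

We come to step (iv). By (\ref{glTJ}), (\ref{diffTJ}) and (\ref{kin}), the
constraints $T$, $J$, $G$ and $D_0$ span a Lie algebra, with coefficients
independent of the fields. It remains to compute the brackets of
$C_0(N):=\int NC_0$. The momenta enter $C_0$ only through $k_{ij}$, and
$\partial C_0/\partial k_{ij}=\Pi_{ij}$. Therefore
\begin{equation}
\{T_l,C_0(N)\}=\delta_\Lambda T_l,\qquad
\{J_k,C_0(N)\}=\delta_\Lambda J_k,\qquad\Lambda=N\Pi ,
\label{TC}
\end{equation}
and these close by (\ref{glTJ}). In particular, the reality constraints produce
no secondary constraints.

Under diffeomorphisms, $k_{ij}$, $n_{ij}$ and $d_i$ are scalar densities of
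weight one. The variations of $v_i$ and $E_id_i$ differ from those of densities
of weights one and two by the terms $E_i\sigma$ and $d_iE_i\sigma$,
respectively. These terms cancel in ${\cal R}$. So $C_0$ has weight two, and
\begin{equation}
\{C_0(N),D_0(\zeta)\}=-C_0\big(\zeta(N)-\sigma N\big).
\label{CD}
\end{equation}

The last two brackets require the variation of ${\cal R}$ under (\ref{gl}). Let
$\simeq$ denote equality up to terms in which $\Lambda$ is not differentiated.
Then
\begin{gather*}
\delta_\Lambda d_i\simeq E_j\Lambda_{ij},\qquad
\delta_\Lambda v_i\simeq\tfrac12\left(E_i\tr\Lambda-E_j\Lambda_{ij}\right),\\
\delta_\Lambda(E_id_i)\simeq E_iE_j\Lambda_{ij}+d_jE_i\Lambda_{ij},
\end{gather*}
and consequently
\begin{align}
\delta_\Lambda{\cal R}\simeq{}&-2E_iE_j\Lambda_{ij}
-2d_iE_j(\Lambda_{ij}+\Lambda_{ji})+2v_iE_j\Lambda_{ij}+d_iE_i\tr\Lambda
\nonumber\\
&-\left(2n_{lk}-\delta_{lk}\tr n\right)\epsilon_{lij}E_i\Lambda_{jk}.
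\label{dR}
\end{align}
Take first $\Lambda_{ij}=\epsilon_{ijk}\lambda_k$. The omitted terms vanish,
since ${\cal R}$ is invariant under constant rotations. Using
$\epsilon_{lij}E_i\Lambda_{jk}=\delta_{lk}E_m\lambda_m-E_k\lambda_l$, one finds
\[
\delta_\Lambda{\cal R}=-2\epsilon_{lij}E_iE_j\lambda_l
+2\left(n_{lk}+\epsilon_{lik}v_i\right)E_k\lambda_l=-2T_l(\lambda_l).
\]
By (\ref{kin}), $k_{ij}$ rotates as a tensor. Hence
\begin{equation}
\{C_0(N),G(\lambda)\}=\int N\,T^a_l\,\partial_a\lambda_l .
\label{CG}
\end{equation}

In $\{C_0(N),C_0(M)\}$, all terms proportional to $NM$ cancel by antisymmetry.
This disposes of the bracket between the two kinetic terms, which contains no
derivatives by (\ref{kin}), and also of the terms omitted in (\ref{dR}). What
remains is
\begin{equation}
\{C_0(N),C_0(M)\}=-\tfrac12\int\left(N\delta_{M\Pi}{\cal R}
-M\delta_{N\Pi}{\cal R}\right).
\label{CC1}
\end{equation}
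Put $w_i:=NE_iM-ME_iN$. The first order terms of (\ref{dR}) are evaluated with
$NE_i(M\Pi_{jk})-ME_i(N\Pi_{jk})=w_i\Pi_{jk}$. For the second order term, the
symmetry of $\Pi$ and an integration by parts give
\begin{align*}
\int\left[NE_iE_j(M\Pi_{ij})-ME_iE_j(N\Pi_{ij})\right]
&=\int\left[\Pi_{ij}E_iw_j+2w_iE_j\Pi_{ij}\right]\\
&=\int w_i\left(E_j-d_j\right)\Pi_{ij}.
\end{align*}
Collecting terms, (\ref{CC1}) equals $\int w_i{\cal V}_i$, with
\begin{equation}
{\cal V}_i:=\left(E_j+d_j-v_j\right)\Pi_{ij}-\tfrac12d_i\tr\Pi
+\epsilon_{ijl}\Pi_{jk}n_{kl}.
\label{V}
\end{equation}

To express ${\cal V}_i$ through the constraints, let $w_i$ be arbitrary for the
moment, set $\zeta=w_iE_i$, and define
\begin{equation}
L_{ik}:=\epsilon_{jil}w_jc_{lk}-E_iw_k+\sigma\delta_{ik},\qquad
\sigma=\partial_a\zeta^a .
\label{L}
\end{equation}
The first two terms are the components of $\lb w,\bb_i\rb$. Under the change of
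basis that they define, the variation of $\epsilon_{ijl}c_{lk}$ is the $k$-th
component of
\[
\lb\lb w,\bb_i\rb,\bb_j\rb+\lb\bb_i,\lb w,\bb_j\rb\rb
-\epsilon_{ijl}c_{lm}\lb w,\bb_m\rb
=\epsilon_{ijl}\,\zeta(c_{lm})\bb_m-{\cal J}(w,\bb_i,\bb_j).
\]
With (\ref{Tuw}), (\ref{Jac}) and (\ref{diff}), this shows that
\begin{equation}
\delta_\zeta E_i=\delta_LE_i+\epsilon_{jil}w_jT_l,\qquad
\delta_\zeta c_{lk}=\delta_Lc_{lk}+w_lJ_k+T_l(w_k).
\label{zetaL}
\end{equation}
On the other hand,
$K(L)=\int(L_{ik}k_{ik}+\frac12\epsilon_{ikm}L_{ik}G_m)$. Integrating by parts
and using $k_{ij}=\Pi_{ij}-\frac12\delta_{ij}\tr\Pi$, one obtains
\begin{equation}
\int L_{ik}k_{ik}=\int w_j\left[\epsilon_{jil}k_{ik}n_{kl}-v_i\Pi_{ij}
+(E_i+d_i)k_{ij}-E_j\tr k\right]=\int w_j{\cal V}_j .
\end{equation}
Inserting (\ref{zetaL}) in (\ref{gen}) now gives
\begin{equation}
\int w_i{\cal V}_i=D_0(w_iE_i)-{\cal B}(w),
\label{VD}
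\end{equation}
where
\begin{equation}
{\cal B}(w):=\int\left[\tfrac12\epsilon_{ikm}L_{ik}\,G_m
+\left(\epsilon_{jil}w_jp_{ai}+\rho_{lk}\partial_aw_k\right)T^a_l
+w_l\rho_{lk}\,J_k\right].
\end{equation}
The last bracket is therefore
\begin{equation}
\{C_0(N),C_0(M)\}=D_0(w_iE_i)-{\cal B}(w),\qquad w_i=NE_iM-ME_iN .
\label{CC}
\end{equation}
Equations (\ref{glTJ}), (\ref{diffTJ}), (\ref{kin}), (\ref{TC}), (\ref{CD}),
(\ref{CG}) and (\ref{CC}) exhaust the algebra. {\it The constraints are first
class on the whole phase space (\ref{pb}), and all the structure functions are
polynomial.}

\section{Nonminimally coupled scalar fields}

Consider $r$ scalar fields $\phi^A$ with the action
\begin{equation}
S=\int d^4x\,\sqrt{-g}\left[\tfrac12\Omega^2(\phi)R
-\tfrac12h_{AB}(\phi)\,g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^B
-V(\phi)\right],
\label{action}
\end{equation}
where $\Omega^2$, $h_{AB}$ and $V$ are polynomials. The curvature $R$ may be
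that of an independent Lorentz connection, as in \cite{MMUV}, or that of the
Levi-Civita connection, as in \cite{Cap}. These cases are labeled by $\kappa=0$
and $\kappa=1$. For $\Omega^2>0$, the standard rescaling
$g_{\mu\nu}\to\Omega^2g_{\mu\nu}$ (see \cite{Kai} for $\kappa=1$) turns
(\ref{action}) into a minimally coupled theory. Its potential is
$\Omega^{-4}V$, and its kinetic matrix is $\Omega^{-4}Z_{AB}$, where
\begin{equation}
Z_{AB}:=\Omega^2h_{AB}+\tfrac32\kappa\,\partial_A\Omega^2\,\partial_B\Omega^2 .
\end{equation}
We assume that $\det Z$ does not vanish identically. From now on $E$ is the
rescaled triad,
\begin{equation}
E^a_i=\Omega^2e^a_i ,
\label{rescale}
\end{equation}
where $e^a_i$ is the densitized triad of the metric in (\ref{action}).

Let $\pi_A$ be the momenta of $\phi^A$. The self-dual Gauss constraint is that
of (\ref{complex}), and the diffeomorphism constraint acquires the term
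$\int\pi_A\zeta(\phi^A)$. After multiplication by a function $f(\phi)$, the
self-dual scalar constraint is
\begin{equation}
\tfrac12f\,\epsilon_{ijk}E^a_iE^b_jF_{abk}+C_\phi,
\label{complexphi}
\end{equation}
with
\begin{gather}
C_\phi:=\tfrac12X^{AB}\pi_A\pi_B+\tfrac12Y_{AB}(E_i\phi^A)(E_i\phi^B)+U\det E,
\nonumber\\
X=f\,\Omega^4Z^{-1},\qquad Y=f\,\Omega^{-4}Z,\qquad U=f\,\Omega^{-4}V .
\end{gather}
The choice $f=\Omega^4\det Z$ always makes $X$, $Y$ and $U$ polynomial. For
$\kappa=0$ and $h_{AB}=\delta_{AB}$ it suffices to take
\begin{equation}
f=\Omega^4,\qquad X^{AB}=\Omega^6\delta^{AB},\qquad
Y_{AB}=\Omega^2\delta_{AB},\qquad U=V .
\label{EC}
\end{equation}
For $r=1$, $\Omega^2=1-\xi\phi^2$ and $V=\frac12m^2\phi^2$, the choice
(\ref{EC}) gives precisely the complex constraints of Ref.~\cite{MMUV}. The
gravitational momentum of that reference is $-\ii E^a_i$, and its parameter
$\alpha$ takes the usual value $-1$. The only property of the couplings needed
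for closure is
\begin{equation}
Y_{AB}X^{BC}=f^2\delta_A^C .
\label{XY}
\end{equation}

The real theory is defined by adding the real pairs $(\phi^A,\pi_A)$ to
(\ref{pb}) and imposing
\begin{equation}
T_l,\qquad J_k,\qquad G_i,\qquad
D(\zeta):=D_0(\zeta)+\int\pi_A\,\zeta(\phi^A),\qquad C:=fC_0+C_\phi .
\label{full}
\end{equation}
The reality constraints do not involve the scalar fields. The degree of $C$
equals that of (\ref{complexphi}), which is eight for the model of
Ref.~\cite{MMUV}.

The algebra follows from section II. The brackets among $T$, $J$, $G$ and $D$
are unchanged. Since $f$ and $C_\phi$ contain neither $p$ nor $\rho$,
Eq.~(\ref{TC}) holds for $C(N)$ with $\Lambda=Nf\Pi$. Both $f$ and $C_\phi$ are
invariant under local rotations, and they have weights zero and two,
respectively. Thus (\ref{CD}) keeps its form, and $N$ is replaced by $Nf$ on
the right of (\ref{CG}).

For the remaining bracket, split $C$ into a kinetic part, which is an
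undifferentiated function of $k_{ij}$, $\phi^A$ and $\pi_A$, and a part without
momenta. The bracket of two kinetic parts is proportional to $NM$ and vanishes
by antisymmetry. The kinetic part of $C(M)$ varies the configuration variables
by (\ref{gl}) with $\Lambda=Mf\Pi$, and by $\delta\phi^A=MX^{AB}\pi_B$. Only
terms in which these variations are differentiated survive antisymmetrization.
Those coming from ${\cal R}$ give (\ref{CC1}) with $N,M$ replaced by $fN,fM$.
They equal $\int w_i{\cal V}_i$, where now
\begin{equation}
w_i=f^2\left(NE_iM-ME_iN\right).
\end{equation}
By (\ref{XY}), those coming from the gradient term give
\[
\int NY_{AB}(E_i\phi^A)\,E_i(MX^{BC}\pi_C)-(N\leftrightarrow M)
=\int w_i\,\pi_AE_i\phi^A ,
\]
which is the scalar field part of $D(w_iE_i)$. Using (\ref{VD}), the brackets
of the scalar constraint are therefore
\begin{align}
\{T_l,C(N)\}&=Nf\left[(\tr\Pi)T_l-\Pi_{lm}T_m\right],\nonumber\\
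\{J_k,C(N)\}&=Nf\left[(\tr\Pi)J_k-\Pi_{km}J_m\right]
+T^a_l\,\partial_a(Nf\Pi_{lk}),\nonumber\\
\{C(N),G(\lambda)\}&=\int Nf\,T^a_l\,\partial_a\lambda_l,\nonumber\\
\{C(N),D(\zeta)\}&=-C\big(\zeta(N)-\sigma N\big),\nonumber\\
\{C(N),C(M)\}&=D(w_iE_i)-{\cal B}(w).
\label{algebra}
\end{align}
{\it The set (\ref{full}) is real, polynomial and first class, with polynomial
structure functions.} The identities (\ref{algebra}) hold everywhere, including
the points where $\det E$, $\Omega^2$ or $\det Z$ vanishes. We show next that
this system describes the real sector.

\section{Reduction to the real sector}

For step (v) we restrict to the region
\begin{equation}
\det E>0,\qquad\Omega^2>0,\qquad\det Z\neq0 ,
\label{region}
\end{equation}
where both choices of $f$ above are nonzero. Let $\theta_{ai}$ be the inverse
of $E^a_i$. The constraint $T_l=0$ has the unique solution
\begin{equation}
c_{lk}=c_{lk}(E):=\tfrac12\epsilon_{lij}[E_i,E_j]^a\theta_{ak},
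\end{equation}
and then $J_k=0$ by (\ref{JT}). Define $P_{aj}:=\theta_{ai}K_{ij}$.

Every variation of an invertible triad has the form
$\delta E_i=\Lambda_{ij}E_j$. Since (\ref{gl}) preserves $T_l=0$, the induced
variation of $c(E)$ is $\delta_\Lambda c$. On the surface $T_l=0$, the
symplectic potential is therefore
\begin{equation}
\int\left(p_{ai}\delta E^a_i+\rho_{lk}\delta c_{lk}+\pi_A\delta\phi^A\right)
=K(\Lambda)+\int\pi_A\delta\phi^A
=\int\left(P_{ai}\delta E^a_i+\pi_A\delta\phi^A\right).
\label{pot}
\end{equation}
Equation (\ref{K}) can be solved for $p$, so $(E,P,\phi,\pi,\rho)$ are global
coordinates on this surface. The flow of $\int\mu_{al}T^a_l$ leaves $E$, $\phi$
and $\pi$ fixed. By (\ref{glTJ}) it also fixes $P$ on the surface, and it
translates $\rho$ according to
\begin{equation}
\delta\rho_{lk}=\mu_{al}E^a_k .
\end{equation}
Hence $\rho$ is pure gauge, and each orbit meets $\rho=0$ exactly once. The
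reduced phase space has the canonical coordinates $(E,P)$ and $(\phi,\pi)$.

To identify the connection, we show that
$\gamma'_{ij}:=E^a_i\Gamma_{aj}(E)$ equals $\gamma_{ij}$ when $T_l=0$. Write
$E_i=\nu\hat e_i$, where $\nu=\sqrt{\det E}$ and $\hat e_i$ is the orthonormal
frame. The spin connection is defined by
$\nabla_a\hat e^b_i+\epsilon_{ijk}\Gamma_{aj}\hat e^b_k=0$. The absence of
torsion and the trace of this equation give, respectively,
\begin{equation}
\tfrac12\nu^2\epsilon_{lij}[\hat e_i,\hat e_j]
=\left(\delta_{lk}\tr\gamma'-\gamma'_{kl}\right)E_k,\qquad
d_i+\epsilon_{ijk}\gamma'_{kj}=0 .
\label{spin}
\end{equation}
Now $[E_i,E_j]=\nu^2[\hat e_i,\hat e_j]+\hat e_i(\nu)E_j-\hat e_j(\nu)E_i$, and
the last two terms affect only the antisymmetric part of $c(E)$. The first
equation of (\ref{spin}) thus gives
$n_{lk}=\delta_{lk}\tr\gamma'-\gamma'_{(lk)}$. The second gives
$\gamma'_{[ij]}=\frac12\epsilon_{ijk}d_k$. Comparison with (\ref{gamma}) shows
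that $\gamma'=\gamma$, so that
\begin{equation}
A_{aj}:=\theta_{ai}{\cal A}_{ij}=\Gamma_{aj}(E)-\ii P_{aj}
\qquad\text{when }T_l=0 .
\label{Ared}
\end{equation}
Off this surface, with $\tau_{lk}:=T^a_l\theta_{ak}=c_{lk}(E)-c_{lk}$, one has
instead
\begin{equation}
E^a_i\left(\operatorname{Re}A_{aj}-\Gamma_{aj}(E)\right)
=\tau_{(ij)}-\tfrac12\delta_{ij}\tr\tau .
\end{equation}
Six of the nine constraints $T^a_l$ are therefore equivalent to the reality
condition on the connection. The other three fix the auxiliary field $v_i$.

This condition is the one imposed in Ref.~\cite{MMUV}. Indeed, under the
rescaling (\ref{rescale}) one has $n_{ij}\to\Omega^2n_{ij}$ and
$d_i\to\Omega^2d_i+e_i(\Omega^2)$. By (\ref{gamma}), the equation
$\operatorname{Re}A=\Gamma(E)$ then reads
\begin{equation}
\operatorname{Re}A_{ai}-\Gamma_{ai}(e)
+\tfrac12\epsilon_{ijk}(e^{-1})_{aj}\,e^b_k\,
\frac{\partial_b\Omega^2}{\Omega^2}=0 ,
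\end{equation}
which is the non-polynomial constraint $\Psi_M$ of that reference. Its other
reality conditions require the triad, the scalar field and its momentum to be
real, and they hold here by construction.

It remains to compare the symplectic structures and the other constraints.
Setting $p=0$ and $\rho_{ij}=\frac12\delta_{ij}$ in (\ref{gen}) gives
$\int\Lambda_{ij}\gamma_{ji}=\delta_\Lambda W$, where
$W:=\frac12\int\tr c=\int\tr\gamma$. On $T_l=0$ this says
$\int\Gamma_{ai}\delta E^a_i=\delta\int E^a_i\Gamma_{ai}$. We thus recover the
known identity $\int E^a_i\delta\Gamma_{ai}=0$ \cite{Ash,HNS}, and with
(\ref{Ared}) it gives
\begin{equation}
-\ii\int E^a_i\,\delta A_{ai}=-\int E^a_i\,\delta P_{ai}.
\end{equation}
So the complex symplectic potential restricts to (\ref{pot}), up to an exact
term. Taking $\delta={\cal L}_\zeta$ and integrating by parts shows that the
complex diffeomorphism constraint restricts to
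$\int(P_{ai}{\cal L}_\zeta E^a_i+\pi_A{\cal L}_\zeta\phi^A)$. By (\ref{pot}),
this is the reduction of $D(\zeta)$. The substitutions that led to (\ref{SC})
are equalities on $T_l=0$. Hence the complex Gauss constraint restricts to
$G_i$, and (\ref{complexphi}) restricts to $C$ modulo $G_i$.

We conclude that, {\it in the region (\ref{region}), the reduction of the
system (\ref{full}) by the reality constraints is the real sector of the
self-dual theory, with its symplectic structure and its constraints.} The
Hamiltonian is a combination of the constraints, so the dynamics agree as well.

The restriction $\det E>0$ is respected by the evolution. The constraints $T$
and $J$ do not move the triad, $D$ transports it, and $G$ and $C$ change it by
a pointwise linear equation $\dot E_i=\Lambda_{ij}E_j$. An invertible triad
thus stays invertible for as long as the solution is smooth.

Let us finally count the degrees of freedom. There are $36+2r$ real phase space
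variables per point. In the region (\ref{region}) there are $9+3+3+1=16$
independent constraints, all first class. This leaves $36+2r-32=2(2+r)$
variables, or $2+r$ real configurational degrees of freedom. For $r=1$ these
are the three found in Ref.~\cite{MMUV}, where the description used 80
variables, 60 second class constraints and 7 first class ones.

\section{Lower bounds on the degree}

One may ask whether further auxiliary fields could make the gravitational
scalar constraint cubic. Let $C_0(E,P)$ denote the reduction of (\ref{C0}), and
consider any formulation of pure gravity with the following properties.

(a) The canonical variables are finitely many fields $z^I$ and their momenta
$y_I$. Under orientation preserving linear changes of coordinates and constant
internal rotations, the $z^I$ transform as components of tensor densities.

(b) The additional constraints, if any, leave the $y_I$ free and are solved by
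$z^I=z^I(E)$. The $z^I(E)$ are smooth functions of a triad with $\det E>0$ and
of finitely many of its derivatives. They are covariant under the
transformations in (a), and they determine the three-metric.

(c) Define $P$ by $\int y_I\,\delta z^I(E)=\int P_{ai}\,\delta E^a_i$. There is
a real number $s$ such that the scalar constraint equals $(\det E)^sC_0(E,P)$
on any open set where $z=z(E)$ and the Gauss and diffeomorphism constraints
hold.

This class contains the formulations based on a metric, triad or cotriad of any
density weight. It also contains ours, with $z=(E,c)$ and $s=0$. We show that
none of its members has a scalar constraint of degree three or less.

Take in a chart the constant triads $E=\operatorname{diag}(t_1,t_2,t_3)$, with
$t_i>0$. They are all related by diagonal changes of coordinates. By (a) and
(b), each $z^I$ is then either zero or a nonzero constant times a monomial
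$t_1^{\alpha_1}t_2^{\alpha_2}t_3^{\alpha_3}$. Let ${\cal W}\subset\mathbb R^3$
be the finite set of the exponents $\alpha^I$ of the nonzero components.
Covariance under simultaneous cyclic permutations of the spatial and internal
axes shows that ${\cal W}$ is invariant under cyclic permutations.

Choose constant momenta $y_I$, supported on the nonzero components. Then
$P_{ai}=y_I\,\partial z^I/\partial E^a_i$, and this matrix is diagonal. To see
it, rotate the spatial and internal frames together by $\pi$ about a coordinate
axis. Such a rotation fixes $E$ and multiplies each $z^I$ by a sign, which must
be $+1$ for the nonzero components. Each off-diagonal entry of the triad is odd
under one of these rotations, so the corresponding derivatives vanish.

The Gauss and diffeomorphism constraints hold for these data, and ${\cal R}=0$.
The diagonal entries of $k$ are $\sum_Iy_Iz^I\alpha^I_i$. By (c), the scalar
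constraint takes the value
\begin{equation}
\tfrac12(t_1t_2t_3)^s\sum_{I,I'}\langle\alpha^I,\alpha^{I'}\rangle\,
z^Iz^{I'}y_Iy_{I'},\qquad
\langle\alpha,\alpha'\rangle:=\sum_i\alpha_i\alpha'_i
-\sum_i\alpha_i\sum_j\alpha'_j .
\label{hom}
\end{equation}
Suppose that it is a polynomial of degree at most three. The coefficient of
$y_Iy_{I'}$ is then an affine function of the $z$'s. Distinct monomials in the
$t_i$ are linearly independent, so
\begin{equation}
\alpha,\alpha'\in{\cal W},\quad\langle\alpha,\alpha'\rangle\neq0
\quad\Longrightarrow\quad\alpha+\alpha'+(s,s,s)\in{\cal W}\cup\{0\}.
\label{rule}
\end{equation}

Denote by $\alpha_\perp$ the Euclidean projection of $\alpha$ on the plane
orthogonal to $(1,1,1)$, and by $\ell$ the largest length of $\alpha_\perp$ for
$\alpha\in{\cal W}$. One has $\ell>0$, since otherwise the $z^I$ would depend
only on $t_1t_2t_3$ and would not determine the metric. If $\alpha\in{\cal W}$
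and $|\alpha_\perp|=\ell$, then $\langle\alpha,\alpha\rangle=0$, because
otherwise (\ref{rule}) would produce a projection of length $2\ell$. The form
$\langle\ ,\ \rangle$ has signature $(+,+,-)$, so two null vectors that are not
proportional have a nonzero product.

Fix such an $\alpha$, and let $\alpha'$ be obtained from it by a cyclic
permutation. Both are null, and their projections form an angle of $120^\circ$.
By (\ref{rule}), $\alpha'':=\alpha+\alpha'+(s,s,s)$ belongs to ${\cal W}$. Its
projection has length $\ell$ and forms an angle of $60^\circ$ with
$\alpha_\perp$. Thus $\alpha''$ is null and not proportional to $\alpha$.
Applying (\ref{rule}) to $\alpha$ and $\alpha''$ gives an element of ${\cal W}$
whose projection has length $\sqrt3\,\ell$, which is a contradiction. Hence
{\it a polynomial scalar constraint in the class (a)--(c) has degree at least
four, and (\ref{C0}) attains this bound.}

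For comparison, suppose that no fields are added. Let the variables be either
$(E,P)$, which is what the Dirac brackets of Refs.~\cite{MUV,MMUV} lead to, or
$E$ and the Ashtekar--Barbero connection $\Gamma-\beta P$, with real
$\beta\neq0$. Assume that the scalar constraint is a polynomial in these
variables and equals $(\det E)^sC_0(E,P)$ wherever the Gauss and diffeomorphism
constraints hold. Consider in a chart the triads
\begin{equation}
E_1=\partial_1,\qquad E_2=\partial_2+x^1\partial_3,\qquad E_3=t\,\partial_3 ,
\end{equation}
with constant $t>0$. They have $\det E=t$, $d_i=v_i=0$,
$n=\operatorname{diag}(0,0,1/t)$ and
$\gamma=\operatorname{diag}(1,1,-1)/2t$. Set the variable conjugate to $E$
equal to zero, so that $K=0$ in the first case and $K=\gamma/\beta$ in the
second. The Gauss constraint holds, and so does the diffeomorphism constraint,
by (\ref{V}) and (\ref{VD}). The scalar constraint equals
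\begin{equation}
\tfrac14\,t^{s-2}\qquad\text{or}\qquad
\tfrac14\left(1+\beta^{-2}\right)t^{s-2},
\end{equation}
respectively. It must be a polynomial in $t$, so $s\geq2$. On constant diagonal
data $\Gamma$ vanishes, and the constraint equals
$-(t_1t_2t_3)^s\sum_{i<j}t_it_jP_{ii}P_{jj}$, which has degree $3s+4$.
Therefore {\it in these variables a polynomial scalar constraint has degree at
least ten and density weight at least six.}

\section{Conclusions and perspectives}

The real sector of self-dual gravity with nonminimally coupled scalar fields
has been written as a polynomial first class system in real canonical
variables. This extends to scalar fields the conversion that Ref.~\cite{MMUV}
achieved for pure gravity, and it removes the non-polynomiality found there and
in Ref.~\cite{MUV}. The construction works because the triad and its
commutation functions together carry a linear representation of the local group
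$GL(3)$. The generator of this representation is quadratic, preserves the
reality constraints, and takes the place of the extrinsic curvature.

The formulation has the following advantages: i) Neither Dirac brackets nor the
inverse triad appear in the constraints or in their algebra. ii) The scalar
constraint has the degree and the weight of the complex one, and for pure
gravity this degree is optimal in the class of section V. iii) The reality,
Gauss and diffeomorphism constraints are quadratic and form a Lie algebra that
does not depend on the couplings. iv) Any number of scalar fields is allowed,
in both the Einstein--Cartan and the metric theory. v) The functional $W$ that
generates the passage to self-dual variables is linear, so this passage is the
constant shift (\ref{A}) of the momentum $\rho$.

The constraints also define a real extension of the theory to degenerate
triads, in which $(E,c)$ is a Lie algebroid with a non-invertible anchor. For
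$E=0$ the $c_{ij}$ are the structure constants of a Lie algebra at each point,
and $C_0$ becomes, up to normalization, the truncated scalar constraint used in
Ref.~\cite{AHS} to describe spacelike singularities. We do not claim that this
extension agrees with the degenerate sector of Ashtekar's theory.

All the results are classical and, like those of Ref.~\cite{MMUV}, they are
obtained in the time gauge. The polynomial object is the contracted connection
$E^a_iA_{aj}$. Recovering the one-form $A_{aj}$, and with it the holonomies
along arbitrary loops, still requires the inverse triad. The lower bound does
not cover extensions whose additional constraints restrict the momenta. In a
representation on functionals of $(E,c,\phi)$, the reality constraints would
act by multiplication and $K_{ij}$ would generate linear transformations of the
arguments. Whether the scalar constraint can be defined there without anomalies
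remains open.

\begin{thebibliography}{99}

\bibitem{Ash} A. Ashtekar, Phys. Rev. Lett. {\bf 57}, 2244 (1986);
Phys. Rev. D {\bf 36}, 1587 (1987).

\bibitem{MUV} H. A. Morales-T\'ecotl, L. F. Urrutia and J. D. Vergara,
{\it Reality conditions for Ashtekar variables as Dirac constraints},
Class. Quantum Grav. {\bf 13}, 2933 (1996), gr-qc/9607044.

\bibitem{MMUV} M. Montesinos, H. A. Morales-T\'ecotl, L. F. Urrutia and
J. D. Vergara, {\it Real sector of the nonminimally coupled scalar field to
self-dual gravity}, gr-qc/9903043.

\bibitem{BT} I. A. Batalin and I. V. Tyutin, Int. J. Mod. Phys. A {\bf 6}, 3255
(1991); R. Amorim and A. Das, Mod. Phys. Lett. A {\bf 9}, 3543 (1994).

\bibitem{BTT} N. Bodendorfer, T. Thiemann and A. Thurn, {\it New variables for
classical and quantum gravity in all dimensions II. Lagrangian analysis},
arXiv:1105.3704.

\bibitem{Tate} R. S. Tate, Class. Quantum Grav. {\bf 9}, 101 (1992).

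\bibitem{Bar95} J. F. Barbero G., {\it Real Ashtekar variables for Lorentzian
signature space-times}, Phys. Rev. D {\bf 51}, 5507 (1995).

\bibitem{Thi} T. Thiemann, {\it Non-perturbative, background independent Fock
representations for canonical quantum gravity}, arXiv:2606.24858.

\bibitem{Kat} M. O. Katanaev, {\it Polynomial Hamiltonian form of General
Relativity}, gr-qc/0604096.

\bibitem{Bar94} J. F. Barbero G., {\it A real polynomial formulation of General
Relativity in terms of connections}, Phys. Rev. D {\bf 49}, 6935 (1994),
gr-qc/9311019.

\bibitem{AHS} A. Ashtekar, A. Henderson and D. Sloan, {\it A Hamiltonian
formulation of the BKL conjecture}, Phys. Rev. D {\bf 83}, 084024 (2011),
arXiv:1102.3474.

\bibitem{frame} G. F. R. Ellis and M. A. H. MacCallum, Commun. Math. Phys.
{\bf 12}, 108 (1969); H. van Elst and C. Uggla, Class. Quantum Grav. {\bf 14},
2673 (1997).

\bibitem{Mac} K. C. H. Mackenzie, {\it General Theory of Lie Groupoids and Lie
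Algebroids} (Cambridge University Press, Cambridge, 2005).

\bibitem{Cap} R. Capovilla, Phys. Rev. D {\bf 46}, 1450 (1992).

\bibitem{Kai} D. I. Kaiser, {\it Conformal transformations with multiple scalar
fields}, Phys. Rev. D {\bf 81}, 084044 (2010).

\bibitem{HNS} M. Henneaux, J. E. Nelson and C. Schomblond, Phys. Rev. D
{\bf 39}, 434 (1989).

\end{thebibliography}

\end{document}
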